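\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\Lat}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\lb}[2]{[\![#1,#2]\!]}
\newcommand{\cj}[2]{{}^{#1}#2}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\title[Overgroups of Levi subgroups: a short proof]
{OVERGROUPS OF LEVI SUBGROUPS: A SHORT PROOF IN THE CASE OF ABELIAN UNIPOTENT RADICAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

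\begin{document}

\begin{abstract}
We give a short proof of Gvozdevsky's sandwich classification of the overgroups of
$E(\Delta,R)$ in the Chevalley group $G(\Phi,R)$, for the embeddings $A_{l-1}\le D_l$
($l\ge5$), $D_5\le E_6$, $E_6\le E_7$ and an arbitrary commutative ring $R$. A commutator
identity and a dimension count show directly that the elementary subgroup attached to the
level of an overgroup is normal in that overgroup. The proof needs no localisation, no
results on $K_1$, and not even the normality of $E(\Phi,R)$.
\end{abstract}

\maketitle

\section{Introduction}

Aschbacher's theorem \cite{Asch} organises the study of maximal subgroups of finite
classical groups around eight classes of geometric origin. Over a commutative ring the
analogues of these subgroups are rarely maximal, and Nikolai Vavilov proposed to describe
all their overgroups instead. The subsystem subgroups $E(\Delta,R)\le G(\Phi,R)$ are among
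the main examples. In classical groups their overgroups were described by Borevich, Vavilov
and Shchegolev, see \cite{BV,VavOrt,Shch}. For exceptional groups, the levels were computed
and the answer was conjectured in \cite{VSch}.

The expected answer is a {\it sandwich classification}. One considers groups $E(\sigma)$
generated by root elements with parameters in prescribed ideals, and every overgroup should
lie between exactly one of these groups and its normaliser. Pavel Gvozdevsky
\cite{GvLevi} proved this over all commutative rings for the embeddings $A_{l-1}\le D_l$
($l\ge5$), $D_5\le E_6$ and $E_6\le E_7$, which come from parabolic subgroups with abelian
unipotent radical. Our purpose is to give a much shorter proof of his theorem, in the same
generality.

There are two earlier approaches to compare it with.

\begin{itemize}
\item The proof in \cite{GvLevi} has two halves. One shows that root type elements of an
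overgroup satisfy certain congruences. It extracts root elements from two kinds of
parabolic subgroups and from congruence subgroups of nilpotent level, and ends with an
induction on nilpotency indices. The other half passes from the congruences to the
normaliser. It rests on the standard commutator formula and on the theorem of Bak, Hazrat
and Vavilov that relative $K_1$ is nilpotent by abelian \cite{BHV}.

\item In \cite{Gv2A1,GvNon} Gvozdevsky treated far larger classes of subsystems (in some
cases excluding residue fields of two elements) and proved that an overgroup stabilises a
Lie subalgebra defined by its level. To reach the normaliser from there one needs the
normality theorem of \cite{GvIn}, which is proved by localisation.
\end{itemize}

We skip the intermediate step common to both approaches. Let $H$ be an overgroup of level
$\sigma$. In a minuscule representation, an $H$-conjugate of a root subgroup of
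$E(\Delta,R)$ has the form $1+Rr$, where $r$ lies in the Lie algebra. If $r_\rho$ is the
coordinate of $r$ at a root $\rho\in\Delta$, an explicit commutator shows that
\[
1+R\,r_\rho^3\,r\sub E(\sigma)
\]
(Proposition~\ref{cube}). Linear algebra over the residue fields then shows that such
cubes, taken for all $E(\sigma)$-conjugates of $r$, generate the unit ideal
(Proposition~\ref{main}). Hence $E(\sigma)$ is the normal closure of $E(\Delta,R)$ in $H$.
We take for granted only the basic facts recalled in Section~\ref{notation}. In
particular, we do not use Taddei's theorem on the normality of $E(\Phi,R)$ \cite{Taddei};
for our root systems it is the case $H=G(\Phi,R)$ of the result.

Several ingredients are borrowed.

\begin{itemize}
\item The computation of levels follows \cite{VSch,GvLevi}. The shortening of a product in
Lemma~\ref{abelian} is the argument of \cite[Proposition~1]{Gv2A1}; see also \cite{Stav}.

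\item The choice of the matrices $a$ and $b$ in Proposition~\ref{cube} is the $A_2$-trick
of Vavilov and Gavrilovich \cite{VavGav}, which is also used in \cite{GvLevi}. Working
with the Lie algebra element $r$, and the trace argument in Lemma~\ref{roottype}, come
from the ``tandems'' of \cite{Gv2A1}.

\item The bracket computed in Step~2 of Proposition~\ref{cube} is a special case of
Premet's identity for extremal elements, see \cite{CSUW}. The plan of first making
multiples of a transvection elementary, and then adding them up, goes back to Suslin
\cite{Suslin}; see also \cite{SV}.
\end{itemize}

The new steps, to our knowledge, are Propositions~\ref{cube} and~\ref{main}. The proof of
the main theorem ends in Section~\ref{finish}. The last two sections recover from it the
description of the normaliser and the extension to other weight lattices given in
\cite{GvLevi}. We do not reprove the further corollary of \cite{GvLevi} that $H/E(\sigma)$
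is solvable for finitely generated $R$, which includes the solvability of $K_1$.

\section{Basic notation}\label{notation}

\subsection{Root systems}
The pair $\Delta\le\Phi$ and the minuscule fundamental weight $\varpi$ of $\Phi$ are
always taken from the following table. The numbering is that of \cite{Bou}, all roots have
squared length $2$, and $l\ge5$ denotes the rank of $\Phi$.
\[
\begin{array}{c|ccc|ccc}
 &\Phi&\Delta&\varpi&(\varpi,\varpi)&|\Delta|&|\Phi\sm\Delta|\\ \hline
\text{(a)}&D_l&A_{l-1}&\varpi_l&l/4&l(l-1)&l(l-1)\\
\text{(b)}&E_6&D_5&\varpi_1&4/3&40&32\\
\text{(c)}&E_7&E_6&\varpi_7&3/2&72&54
\end{array}
\]
Here $\Delta$ consists of the roots orthogonal to $\varpi$, and the other roots form the
two sets $\Omega^\pm=\{\gamma\in\Phi\colon(\gamma,\varpi)=\pm1\}$. Observe that
$(\varpi,\varpi)>1$ and $|\Delta|\ge|\Phi\sm\Delta|$ in every row. Since $\Delta$ is
irreducible of rank $l-1\ge2$, each of its roots is a sum of two others, and any two of
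its roots are joined by a chain in $\Delta$ whose consecutive terms have inner
product~$1$.

\subsection{Chevalley groups and the representation $V$}
Let $R$ be a commutative ring with unity. Let $V$ be the representation with highest
weight $\varpi$. It is a free $R$-module with basis $v^\lambda$, where $\lambda$ runs over
the Weyl orbit $\Lambda$ of $\varpi$. We write $G(\Phi,R)\le\GL(V)$ for the Chevalley
group whose weight lattice $\Lat$ is generated by $\Lambda$ (see \cite{Borel}). Its Lie
algebra
\[
\g=\tor\oplus\bigoplus_{\alpha\in\Phi}Re_\alpha\sub\End(V)
\]
is stable under conjugation by $G(\Phi,R)$. The module $\tor$ is free of rank $l$ and
consists of diagonal matrices. The coefficient of $e_\alpha$ in $y\in\g$ is denoted by
$y_\alpha$.

We have $(\lambda,\alpha)\in\{0,\pm1\}$ for $\lambda\in\Lambda$ and $\alpha\in\Phi$. The
matrix $e_\alpha$ sends $v^\lambda$ to $\pm v^{\lambda+\alpha}$ if $(\lambda,\alpha)=-1$,
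and to zero otherwise. The matrix $h_\alpha=e_\alpha e_{-\alpha}-e_{-\alpha}e_\alpha\in\tor$
multiplies $v^\lambda$ by $(\lambda,\alpha)$. The root elements are
$x_\alpha(\xi)=1+\xi e_\alpha$, $\xi\in R$, and those with $\alpha\in\Delta$ generate
$E(\Delta,R)$. An {\it overgroup} is a group between $E(\Delta,R)$ and $G(\Phi,R)$.

\subsection{Commutators and conjugation}
We put $\cj gy=gyg^{-1}$, $[x,y]=xyx^{-1}y^{-1}$ and $\lb pq=pq-qp$. If
$\alpha+\beta\in\Phi$, then $\lb{e_\alpha}{e_\beta}=\pm e_{\alpha+\beta}$ and
\begin{equation}\label{chev}
[x_\alpha(\xi),x_\beta(\zeta)]=x_{\alpha+\beta}(\pm\xi\zeta).
\end{equation}
If $\alpha+\beta\notin\Phi\cup\{0\}$, then $e_\alpha$ and $e_\beta$ commute. So for
$\Omega=\Omega^\pm$ the elements $x_\gamma(\xi)$, $\gamma\in\Omega$, generate an abelian
group $U(\Omega)$ normalised by $E(\Delta,R)$.

Let $y\in\g$. The only component of $y$ that lowers $(\lambda,\alpha)$ by $2$ is
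$y_{-\alpha}e_{-\alpha}$, and $e_\alpha e_{-\alpha}e_\alpha=h_\alpha e_\alpha=e_\alpha$.
This gives
\begin{equation}\label{basic}
e_\alpha^2=0,\qquad e_\alpha ye_\alpha=y_{-\alpha}e_\alpha,\qquad
\cj{x_\alpha(\xi)}y=y+\xi\lb{e_\alpha}y-\xi^2y_{-\alpha}e_\alpha.
\end{equation}

\subsection{Affine schemes and gradings}
A vector $\chi$ of the root lattice grades $V$ by $\deg v^\lambda=(\lambda,\chi)$. In the
induced grading of $\End(V)$ we have $\deg e_\gamma=(\gamma,\chi)$. Let $U_\chi$ be the
group generated by all $x_\gamma(\xi)$ with $(\gamma,\chi)>0$. We use two standard facts
about the closed subgroup scheme $G(\Phi,-)$ of $\GL(V)$; see \cite{Borel} and
\cite[\S\S4.1, 5.1]{Conrad}.

\begin{itemize}
\item[(F1)] The scheme is flat over $\Z$, that is, its coordinate ring $\Z[G]$ is torsion
free.
\item[(F2)] If $u\in G(\Phi,R)$ and $u-1$ is a sum of matrices of positive degree, then
$u\in U_\chi$.
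\end{itemize}

The second fact is the usual description of the unipotent radical of the parabolic
subgroup defined by the cocharacter $\chi$.

\section{A combinatorial lemma}

\begin{lem}\label{comb}
\begin{enumerate}
\item The sets $\Omega^+$ and $\Omega^-$ are orbits of the Weyl group $W(\Delta)$.
\item If $\gamma,\gamma'\in\Phi\sm\Delta$ are distinct, then some $\delta\in\Delta$
satisfies $\gamma+\delta\in\Phi$ and $\gamma'+\delta\notin\Phi$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\gamma\in\Omega^+$ is not the maximal root, then $\gamma+\delta\in\Phi$ for a
simple root $\delta$. As $(\gamma+\delta,\varpi)\le1$, we have $\delta\in\Delta$, and the
reflection in $\delta$ takes $\gamma$ to $\gamma+\delta$. Repeating this we reach the
maximal root. Finally, $\Omega^-=-\Omega^+$.

(2) By (1), the sets $D(\gamma)=\{\delta\in\Delta\colon(\gamma,\delta)=-1\}$,
$\gamma\notin\Delta$, all have the same size. If the claim fails, then
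$D(\gamma)\sub D(\gamma')$, so these two sets are equal. Then $\nu=\gamma-\gamma'$ is
orthogonal to $\Delta$, and hence is a nonzero multiple of $\varpi$. This forces
$(\nu,\varpi)=\pm2$. Thus $\nu$ is not a root, so $(\gamma,\gamma')\le0$ and
$(\nu,\nu)\ge4$. But $(\nu,\nu)(\varpi,\varpi)=(\nu,\varpi)^2=4$, contrary to
$(\varpi,\varpi)>1$.
\end{proof}

In particular, every root outside $\Delta$ can be added to some root of $\Delta$.

\section{Level computation}\label{levels}

For an overgroup $H$ and $\gamma\in\Phi\sm\Delta$, consider the additive group
$I_\gamma=\{\xi\colon x_\gamma(\xi)\in H\}$. If $\delta\in\Delta$ and
$\gamma+\delta\in\Phi$, then \eqref{chev} gives $RI_\gamma\sub I_{\gamma+\delta}$ and
$RI_{\gamma+\delta}\sub I_\gamma$. By Lemma~\ref{comb}, it follows that $I_\gamma$ is one
and the same ideal $I^\pm$ for all $\gamma\in\Omega^\pm$. The pair $(I^+,I^-)$ is the
{\it level} of $H$.

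Given any pair of ideals $\sigma=(I^+,I^-)$, put $\sigma_\alpha=R$ for $\alpha\in\Delta$
and $\sigma_\alpha=I^\pm$ for $\alpha\in\Omega^\pm$. Define
\begin{align*}
E(\sigma)&=E(\Phi,\Delta,R,\sigma)=\langle x_\alpha(\xi)\colon\alpha\in\Phi,\
\xi\in\sigma_\alpha\rangle,\\
G(\sigma)&=\{g\in G(\Phi,R)\colon g_{\varpi,\lambda}\in I^+\text{ and }
g_{\lambda,\varpi}\in I^-\text{ for all }\lambda\ne\varpi\},
\end{align*}
and let $N(\sigma)$ be the normaliser of $E(\sigma)$ in $G(\Phi,R)$. The set $G(\sigma)$
is a group, being the stabiliser of a line of rows modulo $I^+$ and of a line of columns
modulo $I^-$.

\begin{lem}\label{level}
\begin{enumerate}
\item The groups $G(\sigma)$, $E(\sigma)$ and $N(\sigma)$ have level $\sigma$.
\item The group $E(\sigma)$ is generated by the subgroups $\cj fE(\Delta,R)$,
$f\in E(\sigma)$.
\end{enumerate}
\end{lem}

\begin{proof}
The action of $e_\alpha$ on $V$ shows that $x_\alpha(\xi)\in G(\sigma)$ exactly when
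$\xi\in\sigma_\alpha$. So $G(\sigma)$ and its subgroup $E(\sigma)$ have level $\sigma$.
Now let $\gamma\notin\Delta$, and choose $\delta\in\Delta$ with $\gamma+\delta\in\Phi$. If
$x_\gamma(\xi)\in N(\sigma)$, then
$x_{\gamma+\delta}(\pm\xi)=[x_\gamma(\xi),x_\delta(1)]\in E(\sigma)$, whence
$\xi\in\sigma_{\gamma+\delta}=\sigma_\gamma$. This proves (1). Item (2) follows from
$x_\gamma(\xi)=[x_{\gamma+\delta}(\pm\xi),x_{-\delta}(1)]$.
\end{proof}

\section{The statement of the main result}

\begin{thm}[Gvozdevsky \cite{GvLevi}]\label{sandwich}
Let $(\Phi,\Delta)$ be one of the pairs {\rm(a)--(c)}, and let $R$ be any commutative
ring. If $E(\Delta,R)\le H\le G(\Phi,R)$, then exactly one pair $\sigma=(I^+,I^-)$ of
ideals of $R$ satisfies
\[
E(\sigma)\le H\le N(\sigma).
\]
\end{thm}

By Lemma~\ref{level}, the only candidate for $\sigma$ is the level of $H$, and for this
pair $E(\sigma)\le H$. So what has to be proved is that $E(\sigma)$ is normal in $H$.

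The argument also yields the following complement, which plays no part in the proof of
Theorem~\ref{sandwich}.

\begin{thm}[Gvozdevsky \cite{GvLevi}]\label{normaliser}
An element $g\in G(\Phi,R)$ lies in $N(\sigma)$ if and only if
\[
g_{\varpi,\lambda}\in I^+,\qquad(g^{-1})_{\lambda,\varpi}\in I^-\qquad
\text{for all }\lambda\in\Lambda\sm\{\pm\varpi\},
\]
and, when $-\varpi\in\Lambda$, also
\[
g_{\varpi,-\varpi}I^-\sub I^+,\qquad(g^{-1})_{-\varpi,\varpi}I^+\sub I^-.
\]
In particular, $N(\sigma)=G(\sigma)$ when $-\varpi\notin\Lambda$.
\end{thm}

In Sections~\ref{sectype}--\ref{finish}, $H$ is an overgroup and $\sigma$ is its level.

\section{Root type matrices}\label{sectype}

We say that $r\in\g$ is of {\it root type} if $r=\cj ge_\delta$ for some $\delta\in\Phi$
and some $g\in G(\Phi,S)$, where $S$ is a commutative ring containing $R$. (Rings $S\ne R$
will occur only in Section~\ref{lattice}.)

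\begin{lem}\label{roottype}
\begin{enumerate}
\item If $r$ is of root type, then $r^2=0$ and $re_\alpha r=r_{-\alpha}r$ for all
$\alpha\in\Phi$.
\item Let $\alpha,\rho$ be roots with $(\alpha,\rho)=1$, and let
$a=\xi e_\alpha+\zeta e_\rho$. Then $a^2=0$, $1+a=x_\alpha(\xi)x_\rho(\zeta)$, and
$aya=(\xi y_{-\alpha}+\zeta y_{-\rho})a$ for all $y\in\g$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $r=\cj ge_\delta$. By \eqref{basic}, $r^2=0$ and
$re_\alpha r=(g^{-1}e_\alpha g)_{-\delta}\,r$, so we need the equality
\[
(g^{-1}e_\alpha g)_{-\delta}=(ge_\delta g^{-1})_{-\alpha}.
\]
For $y\in\g$ we have $\tr(e_\alpha y)=ny_{-\alpha}$, where $n>0$ is the number of weights
with $(\lambda,\alpha)=1$; this number does not depend on $\alpha$. After multiplication
by $n$, both sides therefore become $\tr(e_\alpha ge_\delta g^{-1})$. By (F1), we may
cancel $n$ when $g$ is the generic element of $G(\Phi,\Z[G])$, and every $g$ is a
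specialisation of that element.

(2) The products $e_\alpha e_\rho$ and $e_\rho e_\alpha$ raise $(\lambda,\alpha)$ by $3$,
so they vanish. This gives the first two claims. In view of \eqref{basic}, the third
follows from
\[
e_\alpha ye_\rho+e_\rho ye_\alpha=y_{-\rho}e_\alpha+y_{-\alpha}e_\rho .
\]
The left side equals $-\lb{e_\alpha}{\lb{e_\rho}y}\in\g$. It is $e_\alpha$ for
$y=e_{-\rho}$ and, by symmetry, $e_\rho$ for $y=e_{-\alpha}$. In the grading by
$\alpha+\rho$, the elements $e_{\pm\alpha}$, $e_{\pm\rho}$ have degree $\pm3$, and the
rest of $\g$ has degrees between $-2$ and $2$. So for every other basis element $y$ the
left side has degree at least $4$ and vanishes.
\end{proof}

We shall combine this lemma with the following rule, which holds in any associative ring
and is checked by multiplying out $(1+p)(1+q)(1-p)(1-q)$:
\begin{equation}\label{heis}
p^2=q^2=pqp=qpq=0\quad\Longrightarrow\quad[1+p,1+q]=1+\lb pq .
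\end{equation}

\section{Extraction from unipotent subgroups}

\begin{lem}\label{abelian}
Let $\Omega$ be $\Omega^+$ or $\Omega^-$. Let $\gamma_1,\dots,\gamma_k\in\Phi\sm\Delta$ be
distinct, with $\gamma_2,\dots,\gamma_k\in\Omega$. If
$u=x_{\gamma_1}(\xi_1)\cdots x_{\gamma_k}(\xi_k)\in H$, then $\xi_i\in\sigma_{\gamma_i}$
for all $i$.
\end{lem}

\begin{proof}
We use induction on $k$, the case $k=1$ being the definition of the level. For $k\ge2$,
Lemma~\ref{comb} gives $\delta\in\Delta$ with $\gamma_k+\delta\in\Phi$ and
$\gamma_1+\delta\notin\Phi$. Since $x_\delta(1)$ commutes with the first factor of $u$ and
$U(\Omega)$ is abelian, $H$ contains
\[
[u^{-1},x_\delta(1)]=\prod_{i\ge2,\ \gamma_i+\delta\in\Phi}x_{\gamma_i+\delta}(\pm\xi_i).
\]
This product is shorter than $u$, so $\xi_k\in\sigma_{\gamma_k+\delta}=\sigma_{\gamma_k}$.
Now remove the last factor of $u$ and use the induction hypothesis again.
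\end{proof}

\begin{prop}\label{unip}
For every $\chi$ we have $H\cap U_\chi\le E(\sigma)$.
\end{prop}

\begin{proof}
Replace $\chi$ by a nearby real vector for which the numbers $(\gamma,\chi)$,
$\gamma\in\Phi$, are distinct; this can only enlarge $U_\chi$. Use these numbers to order
the roots and to define positivity. For a positive root $\gamma$, the elements
$x_\beta(\zeta)$ with $\beta>\gamma$ generate a normal subgroup $U_{>\gamma}$ of $U_\chi$.
We claim that
\[
x_\gamma(\xi)u\in H,\quad u\in U_{>\gamma}\quad\Longrightarrow\quad\xi\in\sigma_\gamma .
\]
This suffices: write an element of $H\cap U_\chi$ as a product of root elements in
increasing order, and remove the factors one at a time from the left.

We prove the claim by descending induction on $\gamma$. We may assume that
$\gamma\notin\Delta$.

{\bf Case 1}. There is a positive $\delta\in\Delta$ with $\gamma+\delta\in\Phi$.
Modulo $U_{>\gamma+\delta}$ the element $u$ commutes with $x_\delta(1)$, so
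\[
[x_\gamma(\xi)u,x_\delta(1)]\in H\cap x_{\gamma+\delta}(\pm\xi)U_{>\gamma+\delta}.
\]
By induction, $\xi\in\sigma_{\gamma+\delta}=\sigma_\gamma$.

{\bf Case 2}. There is no such $\delta$.
Then $\gamma$ is dominant for $\Delta$, and hence is the largest root in its
$W(\Delta)$-orbit. Let $\Omega$ be the other one of the orbits $\Omega^\pm$. All roots
larger than $\gamma$ lie in $\Omega\cup\Delta$, so $u=vd$ with $v\in U(\Omega)$ and
$d\in E(\Delta,R)$. Thus $x_\gamma(\xi)v\in H$, and Lemma~\ref{abelian} applies.
\end{proof}

\section{An $A_2$-identity}

For $r$ of root type, put
\[
J(r)=\{\xi\in R\colon 1+R\xi r\sub E(\sigma)\}.
\]
This is an ideal, because $r^2=0$. Clearly $J(\cj fr)=J(r)$ for $f\in E(\sigma)$.

\begin{prop}\label{cube}
If $r$ is of root type and $1+Rr\sub H$, then $r_{-\rho}^3\in J(r)$ for all
$\rho\in\Delta$.
\end{prop}

\begin{proof}
Write $\rho=\alpha+\beta$ with $\alpha,\beta\in\Delta$, so that
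$(\alpha,\rho)=(\beta,\rho)=1$, and put
\[
a=r_{-\rho}e_\alpha-r_{-\alpha}e_\rho,\qquad b=r_{-\rho}e_\beta-r_{-\beta}e_\rho .
\]
By Lemma~\ref{roottype}, $r^2=a^2=b^2=0$ and $rar=rbr=0$. Let $\xi\in R$.

{\bf Step 1}. {\it The matrices $1+\xi\lb ra$ and $1+\xi\lb rb$ lie in $E(\sigma)$.}

By symmetry it is enough to treat $a$. Put $s=r_{-\alpha}e_{-\alpha}+r_{-\rho}e_{-\rho}$.
Lemma~\ref{roottype}(2) shows that $s^2=ara=asa=sas=0$, and that $1+a$ and $1+\xi s$ lie
in $E(\Delta,R)$. By \eqref{heis},
\begin{align*}
u&=1+\xi\lb ra=[1+\xi r,1+a]\in H,\\
d&=1+\xi\lb sa=[1+\xi s,1+a]\in E(\Delta,R).
\end{align*}
In the grading by $\alpha+\rho$, the matrix $a$ has degree $3$, the matrix $s$ has degree
$-3$, and all components of $r-s$ have degree at least $-2$. Hence $d$ and $d^{-1}$ have
degree $0$, and
\[
ud^{-1}-1=\xi\lb{r-s}a\,d^{-1}
\]
is a sum of matrices of positive degree. By (F2) and Proposition~\ref{unip}, we get
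$ud^{-1}\in H\cap U_{\alpha+\rho}\le E(\sigma)$. So $u\in E(\sigma)$.

{\bf Step 2}. {\it With a sign independent of $\xi$, we have}
\begin{equation}\label{key}
\bigl[\,1+\xi\lb ra,\ 1+\lb rb\,\bigr]=1\pm\xi\,r_{-\rho}^3\,r .
\end{equation}

For $y,z\in\{a,b\}$, the relations $r^2=ryr=rzr=0$ give
\[
\lb ry\lb rz=(ry-yr)(rz-zr)=-ryzr,\qquad r\lb ry=0 .
\]
So $p=\xi\lb ra$ and $q=\lb rb$ satisfy the hypothesis of \eqref{heis}, and
$\lb pq=-\xi r\lb abr$. Since $e_\rho$ commutes with $e_\alpha$ and $e_\beta$, we have
$\lb ab=\pm r_{-\rho}^2e_\rho$. Finally, $re_\rho r=r_{-\rho}r$. This proves \eqref{key}.

By Step~1, the left side of \eqref{key} lies in $E(\sigma)$ for every $\xi$.
\end{proof}

\section{Finishing the proof of Theorem~\ref{sandwich}}\label{finish}

\begin{prop}\label{main}
If $g\in G(\Phi,R)$ and $\cj gE(\Delta,R)\le H$, then $\cj gE(\Delta,R)\le E(\sigma)$.
\end{prop}

\begin{proof}
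We must show that no maximal ideal $\M$ of $R$ contains one of the ideals
$J(\cj ge_\delta)$, $\delta\in\Delta$. Fix $\M$ and put
\[
Z=\{y\in\g\colon(\cj fy)_\rho\in\M\text{ for all }f\in E(\sigma),\ \rho\in\Delta\}.
\]
This is an $E(\sigma)$-invariant submodule of $\g$ containing $\M\g$.
Proposition~\ref{cube}, applied to the matrices $\cj fr$, shows that for $r$ of root type
\begin{equation}\label{outside}
1+Rr\sub H,\quad r\notin Z\quad\Longrightarrow\quad J(r)\not\sub\M .
\end{equation}
So it suffices to prove that none of the matrices $\cj ge_\delta$, $\delta\in\Delta$, lies
in $Z$. Suppose that one of them does.

{\bf Step 1}. {\it Then all of them lie in $Z$.}

Otherwise there are $\alpha,\rho\in\Delta$ with $(\alpha,\rho)=1$, $\cj ge_\alpha\in Z$
and $\cj ge_\rho\notin Z$. Put $\beta=\rho-\alpha$. For at least one $\eps\in\{0,1\}$, the
matrix $r=\cj g(e_\beta+\eps e_\rho)$ is not in $Z$. It is of root type, since
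$e_\beta+\eps e_\rho=\cj{x_\alpha(\pm\eps)}e_\beta$. Moreover,
\[
1+\xi r=\cj g\bigl(x_\beta(\xi)x_\rho(\eps\xi)\bigr)\in H\qquad\text{for all }\xi\in R.
\]
By \eqref{outside}, $f=1+\xi r$ lies in $E(\sigma)$ for some $\xi\notin\M$. Therefore $Z$
contains
\[
\cj f(\cj ge_\alpha)-\cj ge_\alpha=\pm\xi\,\cj ge_\rho .
\]
As $\xi$ is invertible modulo $\M$, we get $\cj ge_\rho\in Z$, a contradiction.

{\bf Step 2}. {\it The dimension of $Z/\M\g$ over $K=R/\M$ is too small for this.}

Let $\delta\in\Delta$. The element $g'=gx_\delta(1)$ satisfies the hypothesis of the
proposition, and $\cj{g'}e_\delta=\cj ge_\delta\in Z$. By Step~1 applied to $g'$, the
module $Z$ contains $\cj{g'}e_{-\delta}=\cj g(e_{-\delta}+h_\delta-e_\delta)$. Thus
\[
\cj ge_\delta\in Z\quad\text{and}\quad\cj gh_\delta\in Z\qquad
\text{for all }\delta\in\Delta.
\]
On the other hand, let $y\in Z$ have component $h$ in $\tor$, and let $\rho\in\Delta$.
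Writing $\lb h{e_\rho}=\rho(h)e_\rho$, we get from \eqref{basic} that
$(\cj{x_\rho(1)}y)_\rho=y_\rho-\rho(h)-y_{-\rho}$. Thus
\[
y_\rho\in\M\quad\text{and}\quad\rho(h)\in\M\qquad\text{for all }\rho\in\Delta.
\]

Let $c$ be the rank over $K$ of the Cartan matrix of $\Delta$. Since
$\rho(h_\delta)=(\rho,\delta)$, at least $c$ of the vectors $h_\delta$, and at least $c$
of the linear forms $\rho$ on $\tor$, are linearly independent modulo $\M$. Conjugation by
$g$ is an automorphism of the $K$-space $\g/\M\g$, so the last two displays give
\[
|\Delta|+c\ \le\ \dim_K Z/\M\g\ \le\ |\Phi\sm\Delta|+l-c .
\]
As $|\Delta|\ge|\Phi\sm\Delta|$, it follows that $2c\le l$. But the Cartan matrix of
$\Delta$ has size $l-1$, and its cokernel over $\Z$ is cyclic (of order $l$, $4$, $3$ in
cases (a), (b), (c)). Hence $c\ge l-2$, and so $l\le4$. This is a contradiction.
\end{proof}

Proposition~\ref{main} applies to every $g\in H$, so the normal closure of $E(\Delta,R)$
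in $H$ is contained in $E(\sigma)$. By Lemma~\ref{level}(2), it equals $E(\sigma)$. Thus
$E(\sigma)$ is normal in $H$, and Theorem~\ref{sandwich} is proved.

\section{The proof of Theorem~\ref{normaliser}}

We argue as in \cite{GvLevi}, with Proposition~\ref{main} replacing the results on $K_1$.
First we show that $g\in N(\sigma)$ if and only if
\begin{equation}\label{tran}
\cj gE(\sigma)\le G(\sigma).
\end{equation}
The condition is clearly necessary. If it holds, apply Proposition~\ref{main} to
$H=G(\sigma)$ and to the elements $gf$, $f\in E(\sigma)$. By Lemma~\ref{level}(2), we get
$\cj gE(\sigma)\le E(\sigma)$, and then the same holds for all $g^k$, $k\ge0$. By the
Cayley--Hamilton theorem, conjugation by $g^{-1}$ on $\End(V)$ is an $R$-linear
combination of conjugations by these powers. The congruences defining $G(\sigma)$ are
linear, so $g^{-1}$ also satisfies \eqref{tran}. Hence
$\cj{g^{-1}}E(\sigma)\le E(\sigma)$, and $g\in N(\sigma)$.

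Condition \eqref{tran} says that $E(\sigma)$ preserves the line spanned by the row
$g_{\varpi,*}$ modulo $I^+$ and the line spanned by the column $(g^{-1})_{*,\varpi}$
modulo $I^-$. This row and this column are unimodular, and $E(\sigma)$ is perfect by
\eqref{chev}, so preserving the lines is the same as fixing the row and the column.
Written out for the generators of $E(\sigma)$, this means that
\[
\sigma_\alpha\,g_{\varpi,\lambda}\sub I^+,\qquad
\sigma_{-\alpha}\,(g^{-1})_{\lambda,\varpi}\sub I^-\qquad
\text{whenever }(\lambda,\alpha)=1 .
\]
A weight $\lambda\ne\pm\varpi$ has the same length as $\varpi$, so it is not orthogonal to
$\Delta$, and we may take $\alpha\in\Delta$. For $\lambda=\varpi$ we have
$\alpha\in\Omega^+$, and the conditions hold automatically. For $\lambda=-\varpi$ we have
$\alpha\in\Omega^-$. This gives exactly the conditions of Theorem~\ref{normaliser}. \qed

\section{Changing the lattice $\Lat$}\label{lattice}

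\begin{prop}
Theorem~\ref{sandwich} holds for the Chevalley group $G'(\Phi,R)$ attached to any lattice
$\Lat'$ between the root lattice and the weight lattice.
\end{prop}

\begin{proof}
We mark the objects belonging to $G'$ with a prime. The definition of the level and
Lemma~\ref{level}(2) depend only on the commutator relations, so they carry over. Let
$\pi$ and $\pi'$ be the central isogenies from $G$ and $G'$ to the adjoint group. To an
overgroup $H'\le G'(\Phi,R)$ we attach the overgroup
$H=\pi^{-1}(\pi'(H'))\le G(\Phi,R)$. The two have the same level. Indeed,
$x'_\gamma(\xi)\in H'$ implies $x_\gamma(\xi)\in H$. Conversely, if $x_\gamma(\xi)\in H$,
then $H'$ contains $x'_\gamma(\xi)$ times a central element, and a commutator with
$x'_\delta(1)$, for a suitable $\delta\in\Delta$, gives
$x'_{\gamma+\delta}(\pm\xi)\in H'$.

For $H'=E'(\sigma)$ we get $H=E(\sigma)\Ker\pi\le N(\sigma)$. So $E'(\sigma)$ has level
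$\sigma$, and so does its normaliser, by the argument of Lemma~\ref{level}. This proves
uniqueness.

Now let $H'$ have level $\sigma$, and let $g'\in H'$. Since $\pi$ is faithfully flat,
there are a faithfully flat extension $S$ of $R$ and an element $g\in G(\Phi,S)$ with
$\pi(g)=\pi'(g')$. The conjugation action of $G$ on itself factors through the adjoint
group, so conjugation by $g$ is defined over $R$. It therefore induces automorphisms of
$G(\Phi,R)$ and of $\g$, and $\cj gE(\Delta,R)\le H$. As our definition of root type
allows $g\in G(\Phi,S)$, the proof of Proposition~\ref{main} applies word for word and
gives $\cj gE(\Delta,R)\le E(\sigma)$. Hence
$\cj{g'}E'(\Delta,R)\le E'(\sigma)\Ker\pi'$. Passing to commutator subgroups, we obtain
$\cj{g'}E'(\Delta,R)\le E'(\sigma)$. So $E'(\sigma)$ is the normal closure of
$E'(\Delta,R)$ in $H'$.
\end{proof}

\end{document}
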